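\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title{Truncated L\'evy Random Walks Driven by Generalized Cauchy Processes:\\ Displacement Distribution and Crossover Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Langevin model of truncated L\'evy random walks that Lubashevsky (2011) studied numerically is treated analytically. The probability density of the displacement during a time $t$ is proved to equal that of an explicit L\'evy process with relative error $O(1/t)$. The estimate is uniform in the cutoff velocity $v_c$. It holds in the core, along the power-law tail and in the cutoff region, and its order is optimal. For large $t$ and $v_c$, with no relation between them, the density and the geometric mean follow one crossover law fixed by a Sturm--Liouville problem. The cutoff is exponential rather than Gaussian. The ratio of the friction coefficient to the squared noise intensity determines the L\'evy regime, but neither the cutoff length nor the final diffusion coefficient. In the quasiballistic case the diffusion coefficients due to noise saturation and nonlinear friction are in the ratio $(1+G)/2G\approx1.046$, where $G$ is Catalan's constant. For tail probabilities the $1/t$ bound is extended, with an absolute constant and no moment conditions, to every symmetric reversible velocity process with a spectral gap.
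\end{abstract}

\section{Introduction}

A L\'evy flight of index $0<\alpha<2$ spreads as $t^{1/\alpha}$, and its distribution has a tail $t/|x|^{1+\alpha}$. In a physical system this tail ends at some scale, and the motion eventually becomes Brownian. Truncated L\'evy flights describe the transition. The truncation is usually postulated, as a sharp \cite{MS} or exponential \cite{Koponen} factor in the jump distribution. It may also come from nonlinear friction acting on a particle driven by L\'evy noise \cite{Chechkin}.

Papers \cite{L09,L10} obtained L\'evy statistics from Gaussian noise alone, by letting its intensity grow with the particle velocity. Lubashevsky \cite{L11} introduced a cutoff velocity $v_c$ into that model, through either nonlinear friction or saturation of the noise, and drew three conclusions from simulations. The geometric mean of the displacement passes through ballistic, L\'evy and Brownian stages. In the L\'evy stage the distribution has a power-law tail with a cutoff, which was fitted by a Gaussian factor. The walks depend essentially only on the ratio of the friction coefficient to the squared noise intensity. The model was later related to continuous time random walks \cite{L12}.

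The aim here is to derive the displacement distribution of this model at all times $t\gg1$, with an error that does not grow with $v_c$. This proves the crossover from the L\'evy to the Brownian stage and gives its shape. It also corrects the other two conclusions.

\subsubsection*{Limit theorems for the integrated velocity}

For a \emph{fixed} velocity process the long-time limit is well understood. Gaussian limits are covered by Kipnis and Varadhan \cite{KV}. Stable limits were proved for Markov chains \cite{JKO}, for kinetic Fokker--Planck equations \cite{LP,FT} (with rates in \cite{BM}), and for general one-dimensional diffusions by B\'ethencourt \cite{Beth}. At finite $v_c$ these theories see only the last, Brownian, stage.

Closest to our problem are theorems in which the process varies. Kasahara and Watanabe \cite{KW} constructed L\'evy processes from Krein strings and proved a continuity theorem for them. Taillefumier and \v Zitkovi\'c \cite{TZ} obtained subordinators as limits of increasing functionals of a sequence of diffusions, and expressed the limit exponent through a resolvent, much as we do below. That such constructions yield mixtures of exponentials as jump densities goes back to Knight \cite{Knight}; see also \cite{Kwa}. These limit theorems assert convergence in law. They give no error bounds and do not control densities, in particular in the tail, where the cutoff is observed. For independent summands with a nonnegative characteristic function, Arak \cite{Arak} proved a universal bound $C/n$ for the approximation of the distribution function by an infinitely divisible one. Our last theorem is a counterpart for correlated velocities that also resolves the tails.

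We use Nagaev's spectral method \cite{Nagaev}, the Feshbach--Schur projection, an argument of Datko \cite{Datko}, and a multiplier known from enhanced dissipation \cite{GGN,Wei}. The main new step is to expand in the L\'evy exponent itself rather than in the wave number, so that no velocity moment enters the estimates.

\section{Model}

In the dimensionless units of \cite{L11} the velocity obeys the H\"anggi--Klimontovich equation
\begin{equation}\label{model}
 \frac{dv}{dt}=-(\alpha+1)\,v\,k(v)+\sqrt2\,g(v)*\xi(t),\qquad 0<\alpha<2,
\end{equation}
where $\xi(t)$ is standard white noise. For $1\le v_c<\infty$ we take
\begin{equation}\label{kg}
 k(v)=\kappa(v/v_c),\qquad g^2(v)=\kappa(v/v_c)\,g_c^2(v),\qquad g_c^2(v)=\frac{1+v^2}{1+v^2/v_c^2}.
\end{equation}
The profile $\kappa$ is smooth and even, with $\kappa(0)=1$ and $0<\kappa_0\le\kappa(u)\le\kappa_1(1+u^2)$. The two mechanisms of \cite{L11} are
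\[
 \text{case I (nonlinear friction): }\kappa=1+u^2,\qquad \text{case II (noise saturation): }\kappa=1 .
\]
All profiles share the ratio $k/g^2$, and hence the stationary density
\begin{equation}\label{P}
 P(v)=C_c\,(1+v^2)^{-(1+\alpha)(1-v_c^{-2})/2}\,e^{-(1+\alpha)v^2/2v_c^2},\qquad P'=-(1+\alpha)\,vP/g_c^2 .
\end{equation}
As $v_c\to\infty$, $C_c$ tends to $c_0=1/B(\frac12,\frac\alpha2)$. The velocity is taken to be stationary, which corresponds to sampling one long trajectory.

Write $\langle f\rangle=\int fP\,dv$, $\|f\|^2=\langle|f|^2\rangle$, and $(f,h)=\langle fh\rangle$ without complex conjugation. The velocity process is reversible. Its generator is $-A$, where
\[
 Af=-P^{-1}(g^2Pf')',\qquad \E(f)=(\bar f,Af)=\langle g^2|f'|^2\rangle .
\]
Positive constants $c,C$ may change from line to line. They depend on $\alpha$ and $\kappa$, but never on $v_c$, $t$ or $x$ unless this is stated.

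Two inequalities will be needed:
\begin{gather}
 \|f-f(0)\|^2\le\E(f)/\gamma,\qquad \gamma=\frac{\kappa_0\alpha^2}{4(\alpha+\sqrt2)^2},\label{gap}\\
 \big\langle(1+v^2/v_c^2)|f|^2\big\rangle+\sup_v\sqrt{1+v^2}\,P|f|^2\le C\big[\E(f)+\|f\|^2\big].\label{sup}
\end{gather}
It suffices to check them on smooth functions with compact support.

For $v>0$ we have $g_c'\le v/g_c$ and $1\le g_c\le\sqrt{1+v^2}$, so $-(g_cP)'\ge\alpha vP/\sqrt{1+v^2}$. Therefore $F(v)=\int_v^\infty P$ is at most $(\sqrt2/\alpha)g_cP$ for $v\ge1$, and at most $(1+\sqrt2/\alpha)g_cP$ for all $v\ge0$. For real $f$,
\[
 \int_0^\infty[f-f(0)]^2P\,dv=2\int_0^\infty[f-f(0)]f'F\,dv ,
\]
and the Schwarz inequality gives \eqref{gap}. In particular $A\ge\gamma$ on functions of zero mean.

Next, \eqref{P} and integration by parts give
\[
 (1+\alpha)\|vf/g_c\|^2\le\|f\|^2+2\|vf/g_c\|\,\|g_cf'\| .
\]
This bounds the first term of \eqref{sup}, which equals $\langle(1+v^2)g_c^{-2}|f|^2\rangle$. The second is at most the integral of
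\[
 \big|(\sqrt{1+v^2}P|f|^2)'\big|\le P\Big[|f|^2+(1+\alpha)(1+v^2)g_c^{-2}|f|^2+2\sqrt{1+v^2}\,|ff'|\Big],
\]
which is now controlled. By \eqref{sup}, $|v|$ is form-bounded relative to $A$ with bound zero for each finite $v_c$.

\section{Results of analytical treatment}

Let $X_t=\int_0^tv\,dt'$ be the displacement, $\PP(x,t)$ its density, and $\phi_t(q)=\mathbb E\,e^{iqX_t}$. Its geometric mean is $\overline x_g(t)=\exp\mathbb E\ln|X_t|$. Define
\begin{equation}\label{psi}
 \frac1{\psi(q)}=\int_0^\infty\phi_t(q)\,dt\quad(q\neq0),\qquad\psi(0)=0 .
\end{equation}
We shall see that $e^{-t\psi(q)}$ is the characteristic function of a L\'evy process $Y_t$. Its density is denoted by $\PP_Y(x,t)$, and its width $\ell_t$ is defined by $t\psi(1/\ell_t)=1$. For $M>0$ the region
\begin{equation}\label{region}
 |x|\le M(v_c+\ell_t)
\end{equation}
contains the core of the distribution, its whole power-law tail and the cutoff.

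\begin{theorem}\label{T1}
For all sufficiently large $t$ and $v_c$, with no relation between them, and for all $x$,
\begin{equation}\label{local}
 |\PP(x,t)-\PP_Y(x,t)|\le C\,\frac{\psi(1/r)}{r},\qquad r=|x|+\ell_t .
\end{equation}
Moreover $\int|\PP-\PP_Y|\,dx\le C/t$, and $|\ln\overline x_g(t)-\mathbb E\ln|Y_t||\le C/t$. For every fixed $M$, as $\min(t,v_c)\to\infty$,
\begin{equation}\label{rel}
 \PP(x,t)=\PP_Y(x,t)\,[1+O(1/t)]
\end{equation}
uniformly in region \eqref{region}. At fixed $v_c$, no L\'evy process approximates the distribution function of $X_t$ uniformly with error $o(1/t)$.
\end{theorem}

To describe the crossover, put for $u>0$
\[
 p(u)=u^{-1-\alpha}e^{-(1+\alpha)u^2/2},\qquad a(u)=\frac{u^2\kappa(u)}{1+u^2}\,p(u),\qquad m(u)=\int_u^\infty u'p(u')\,du' .
\]
The Sturm--Liouville problem
\begin{equation}\label{SL}
 -(a\varphi')'=\lambda\,up\,\varphi,\qquad\varphi(0)=0,\qquad\int_0^\infty a\varphi'^2du=1
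\end{equation}
has eigenvalues $0<\lambda_1<\lambda_2<\dots$ and eigenfunctions $\varphi_n$. With $\beta_n=\int_0^\infty up\,\varphi_n\,du$, set
\begin{equation}\label{Psi}
 \nu(y)=c_0\sum_n\beta_n^2\lambda_n^3e^{-\lambda_n|y|},\qquad
 \Psi(\zeta)=\int(1-\cos\zeta y)\,\nu(y)\,dy=2c_0\sum_n\frac{\beta_n^2\zeta^2}{1+\zeta^2/\lambda_n^2},
\end{equation}
and
\[
 \Pi(y,\tau)=\frac1\pi\int_0^\infty e^{-\tau\Psi(\zeta)}\cos\zeta y\,d\zeta,\qquad
 \ln\mathcal X(\tau)=\int_0^\infty\big[e^{-\zeta}-e^{-\tau\Psi(\zeta)}\big]\frac{d\zeta}\zeta .
\]
Two constants govern the limiting regimes:
\begin{equation}\label{SD}
 S_\alpha=\frac{\pi c_0}{\Gamma^2(\alpha)\sin(\pi\alpha/2)},\qquad \DD=2c_0\int_0^\infty\frac{m^2}{a}\,du .
\end{equation}

\begin{theorem}\label{T2}
As $\min(t,v_c)\to\infty$, uniformly in region \eqref{region},
\begin{equation}\label{cross}
 \PP(x,t)=\frac1{v_c}\,\Pi\Big(\frac x{v_c},\frac t{v_c^\alpha}\Big)[1+o(1)],\qquad
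 \overline x_g(t)=v_c\,\mathcal X\Big(\frac t{v_c^\alpha}\Big)[1+o(1)] .
\end{equation}
With $\gamma_E$ denoting Euler's constant,
\begin{equation}\label{stages}
 \mathcal X(\tau)\sim e^{\gamma_E(1-\alpha)/\alpha}(S_\alpha\tau)^{1/\alpha}\quad(\tau\to0),\qquad
 \mathcal X(\tau)\sim e^{-\gamma_E/2}(\DD\tau)^{1/2}\quad(\tau\to\infty).
\end{equation}
In the L\'evy stage $1\ll t\ll v_c^\alpha$, at fixed $y\ne0$,
\begin{equation}\label{cut}
 \PP(yv_c,t)\sim\frac{t\,\nu(y)}{v_c^{1+\alpha}},\qquad
 \nu(y)\sim\begin{cases}\dfrac{\alpha c_0}{\Gamma(\alpha)}\,|y|^{-1-\alpha},&y\to0,\\[2mm] c_0\beta_1^2\lambda_1^3\,e^{-\lambda_1|y|},&|y|\to\infty,\end{cases}
\end{equation}
where $\beta_1\neq0$.
\end{theorem}

By the duplication formula, the first relation in \eqref{stages} reproduces the coefficient $\Lambda_g$ of the unlimited walks quoted in \cite{L11}. Formula \eqref{cut} replaces the Gaussian Ansatz of \cite{L11}. The cutoff is exponential, with length $v_c/\lambda_1$, so a Gaussian factor can serve only as a fit over a limited range.

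\begin{theorem}\label{T3}
The coefficient $S_\alpha$ is independent of $\kappa$. Both $\DD$ and $1/\lambda_1$ decrease strictly when $\kappa$ is increased, and both can be made arbitrarily large at a fixed ratio $k/g^2$. In particular, both are larger in case II than in case I, and
\begin{equation}\label{DI}
 (1+\alpha)\DD_{\rm II}=\DD_{\rm I}+2c_0\,\Gamma\Big(1-\frac\alpha2\Big)\Big(\frac2{1+\alpha}\Big)^{1-\alpha/2}.
\end{equation}
For $\alpha=1$, $\DD_{\rm I}=2G/\sqrt\pi$ and $\DD_{\rm II}=(1+G)/\sqrt\pi$, where $G=0.9159\ldots$ is Catalan's constant.
\end{theorem}

For $\alpha=1$ the two geometric means thus differ by only $2.3\%$ in the Brownian stage. This accounts for their apparent coincidence in \cite{L11}.

The approximation by $Y_t$ is not tied to \eqref{kg}, or even to diffusions.

\begin{theorem}\label{T4}
Consider a stationary reversible Markov process with spectral gap at least $\gamma>0$, invariant under an involution of its state space. Let $v$ be a function of the state that is odd under the involution, does not vanish almost everywhere, and satisfies $\int_0^t|v|\,dt'<\infty$ almost surely. Then \eqref{psi} defines a L\'evy exponent, and for $t\ge1/\gamma$ and $x>0$,
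\begin{equation}\label{univ}
 \big|\Pr(|X_t|>x)-\Pr(|Y_t|>x)\big|\le\frac C\gamma\min\Big\{\frac1t,\ \psi\Big(\frac1x\Big)\Big\},
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

The rest of this section proves these statements.

\subsubsection*{The slow mode}

This step uses only reversibility, the gap and the symmetry. We also assume that $\|v\|<\infty$ and that $|v|$ is form-bounded relative to $A$ with bound zero, but no constant will depend on these assumptions. Time is rescaled so that $\gamma=1$, and the constants are then absolute. Let $q>0$.

By the Feynman--Kac formula, $\phi_t=(1,e^{-tH}1)$ with $H=A-iqv$. This operator is symmetric for the bilinear form $(\cdot,\cdot)$. If $Q$ is the projection on functions of zero mean and $f_t=e^{-tH}f$, then
\begin{equation}\label{energy}
 \frac d{dt}\|f_t\|^2=-2\E(f_t)\le-2\|Qf_t\|^2 .
\end{equation}
On the range of $Q$ define $U=A^{-1}$, so that $0\le U\le1$. Put $\bb=U^{1/2}v$ and $T=U^{1/2}QvQU^{1/2}$, a bounded self-adjoint operator. Eliminating the range of $Q$ from the resolvent equation gives, for $s>0$,
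\begin{equation}\label{schur}
 \int_0^\infty e^{-st}\phi_t\,dt=\frac1{s+\Phi(s,q)},\qquad\Phi(s,q)=q^2\big(\bb,[1+sU-iqT]^{-1}\bb\big).
\end{equation}
Reflection reverses the signs of $T$ and $\bb$, so the spectral measure $\sigma$ of $T$ at $\bb$ is even. With $R=(1-iqT)^{-1}$ and $\dd=iqR\bb$, we obtain
\begin{equation}\label{spec}
 \psi(q):=\Phi(0,q)=q^2\int\frac{\sigma(d\theta)}{1+q^2\theta^2}=\|\dd\|^2 .
\end{equation}
Estimate \eqref{datko} below shows that this agrees with \eqref{psi}.

By \eqref{spec}, $\psi$ is a Bernstein function of $q^2$. So $Y_t$ is a Brownian motion run with an independent subordinator, and its law is a mixture of centred Gaussians. In particular its density decreases with $|x|$. Also $\psi$ increases and $\psi/q^2$ does not, whence
\begin{equation}\label{doub}
 \psi(q)\le\psi(1/x)\max(1,q^2x^2),\qquad x>0.
\end{equation}
The function $h=1+w$ with $w=U^{1/2}\dd$ satisfies
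\begin{equation}\label{h}
 Hh=\psi,\qquad\langle h\rangle=1,\qquad\E(h)=\psi .
\end{equation}

\begin{lemma}\label{L1}
Let $D=q\,d/dq$. For $t\ge0$,
\begin{equation}\label{datko}
 |\phi_t|\le\exp\Big[\frac12-\frac{t\psi}{1+3\psi}\Big].
\end{equation}
Furthermore, $\phi_t-e^{-t\psi}=N_t+E_t$, where $N_t=0$ when $\psi\ge1$, and
\begin{equation}\label{NE}
 |D^jN_t|\le C\psi e^{-ct\psi}\quad(0\le j\le8),\qquad|E_t|\le C\min(\psi,1)\,e^{-ct}.
\end{equation}
\end{lemma}

\begin{proof}
Put $n_t=e^{-tH}1$. Since $\phi_t$ is real,
\[
 \phi_{2t}=(n_t,n_t)=\phi_t^2+(Qn_t,Qn_t)\ge\|n_t\|^2-2\|Qn_t\|^2 .
\]
Multiply by $e^{-2st}$, integrate, use \eqref{energy} and \eqref{schur}, and let $s\to0$. This gives $\int_0^\infty\|n_t\|^2dt\le1+1/(2\psi)$. For any $f$ we have $\langle f_t\rangle=(n_t,f)$, and hence
\[
 \int_0^\infty\|f_t\|^2dt\le K\|f\|^2,\qquad K=\frac32+\frac1{2\psi}.
\]
So $I(t)=\int_t^\infty\|f_{t'}\|^2dt'$ obeys $I\le-KI'$. As $\|f_t\|$ does not increase,
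\[
 K\|f_{t+K}\|^2\le I(t)\le Ke^{-t/K}\|f\|^2 .
\]
This proves \eqref{datko}.

Now fix $q_0>0$, write $\psi_0=\psi(q_0)$, and let $q$ be complex with $|q-q_0|\le q_0/8$. For real $\theta$ we have $|1-iq\theta|\ge\frac78|1-iq_0\theta|$. Also $|q^{-2}-q_0^{-2}|\le\frac{15}{49}q_0^{-2}$. Therefore
\begin{equation}\label{disc}
 \|R\|\le\tfrac87,\qquad\|\dd\|^2\le\tfrac{81}{49}\psi_0,\qquad|\psi(q)-\psi_0|\le\tfrac12\psi_0 .
\end{equation}
For $|s|\le\frac12$ the resolvent identity gives
\[
 \Phi(s,q)=\psi(q)+s\Theta,\qquad\Theta=\big(\dd,U[1+sRU]^{-1}\dd\big),\qquad|\Theta|\le4\psi_0 .
\]
Suppose $\psi_0\le\varepsilon$, a small absolute constant. By Rouch\'e's theorem $s+\Phi$ has exactly one zero $s=-\mu(q)$ in $|s|<\frac12$. It is analytic in $q$, and
\[
 \mu=\psi(q)+O(\psi_0^2),\qquad Z:=[1+\partial_s\Phi(-\mu,q)]^{-1}=1+O(\psi_0).
\]
Hence $Ze^{-t\mu}-e^{-t\psi}$ is $O(\psi_0e^{-ct\psi_0})$ throughout the disc. Cauchy's inequalities give the same bound for its $D$-derivatives at $q_0$, and they also give $|D^j\psi|\le C\psi$. Define
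\[
 N_t=\chi(\psi/\varepsilon)\,\big(Ze^{-t\mu}-e^{-t\psi}\big),
\]
with $\chi$ smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The first bound in \eqref{NE} follows.

Return to real $q$ with $\psi\le\varepsilon$. The vector
\[
 \mathsf e=1+\tilde w,\qquad\tilde w=U^{1/2}(1-\mu RU)^{-1}\dd
\]
satisfies $H\mathsf e=\mu\mathsf e$, $\|\tilde w\|\le C\sqrt\psi\le1$ and $(\mathsf e,\mathsf e)=1/Z$. The subspace $(\mathsf e,f)=0$ is invariant under $e^{-tH}$. On it $|\langle f\rangle|=|(\tilde w,Qf)|\le\|Qf\|$, so \eqref{energy} gives $\|f_t\|\le e^{-t/2}\|f\|$. The vector $f=1-Z\mathsf e$ belongs to this subspace and has norm $O(\sqrt\psi)$. Thus
\begin{equation}\label{mode}
 \phi_t=Ze^{-t\mu}+(f,e^{-tH}f)=Ze^{-t\mu}+O(\psi e^{-t/2}).
\end{equation}
This bounds $E_t$ for $\psi\le\varepsilon/2$. For $\psi\ge\varepsilon/2$ each of $\phi_t$, $e^{-t\psi}$ and $N_t$ is $O(e^{-ct})$.
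\end{proof}

In the original units of \eqref{model} the same estimates hold, with constants that depend on the value of $\gamma$ in \eqref{gap}.

\subsubsection*{Scaling limit of the exponent}

\begin{lemma}\label{L2}
Put $\psi_c(q)=v_c^{-\alpha}\Psi(v_cq)$. Then $\psi(q)/\psi_c(q)\to1$ whenever $q\to0$ and $v_c\to\infty$. Moreover $\Psi(\zeta)\sim\DD\zeta^2$ as $\zeta\to0$, and $\Psi(\zeta)\sim S_\alpha\zeta^\alpha$ as $\zeta\to\infty$.
\end{lemma}

\begin{proof}
\emph{Reduction to a half-line.} Let $f(v)=\mathbb E_v\exp(iqX_{t_0})$, where $t_0$ is the first time at which the velocity vanishes. Then $|f|\le1$, $f(0)=1$, $f(-v)=\overline{f(v)}$, and $Hf=0$ for $v\ne0$. Put
\[
 \psi_*=-2\Rea(g^2Pf')(0+)=\E(f).
\]
The second equality is \eqref{flux} below. The jump of $f'$ at the origin gives $(Hf,h)=\psi_*h(0)$ in the sense of forms. By \eqref{h}, $\psi_*h(0)=\psi\langle f\rangle$. By \eqref{gap}, $|h(0)-1|\le\sqrt{\psi/\gamma}$ and $|\langle f\rangle-1|\le\sqrt{\psi_*/\gamma}$. It follows that
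\begin{equation}\label{compare}
 \big|\psi^{-1/2}-\psi_*^{-1/2}\big|\le\gamma^{-1/2}.
\end{equation}

Set $L=\min(1/q,v_c)$, $v=Lu$, $\zeta=qL$, $\delta=1/L$ and $\eta=L/v_c$. Then $\max(\zeta,\eta)=1$ and $\delta\to0$. For $u>0$ the function $f$ is a bounded solution of
\begin{equation}\label{ode}
 (\hat af')'=-i\zeta u\hat pf,\qquad f(0+)=1,
\end{equation}
where
\[
 \hat p=(\delta^2+u^2)^{-(1+\alpha)(1-\delta^2\eta^2)/2}e^{-(1+\alpha)\eta^2u^2/2},\qquad
 \hat a=\frac{(\delta^2+u^2)\,\kappa(\eta u)}{1+\eta^2u^2}\,\hat p .
\]
With $W(\zeta,\delta,\eta)=\int_0^\infty\hat a|f'|^2du$, we have
\begin{equation}\label{W}
 \psi_*=2c_0L^{-\alpha}\,W(\zeta,\delta,\eta)\,[1+o(1)] .
\end{equation}

We also allow $\delta=0$ and $\eta=0$. In every case $\int^\infty du/\hat a=\infty$, and any solution of the differential equation obeys $(\hat a(|f|^2)')'=2\hat a|f'|^2$. A bounded solution therefore has nonincreasing modulus, is determined by $f(0+)$, and satisfies
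\begin{equation}\label{flux}
 \int_u^\infty\hat a|f'|^2du'=-\Rea(\hat a\bar ff')(u).
\end{equation}

\emph{Passage to the limit.} Take a sequence of parameters with $\delta\to0$ and with $(\zeta,\eta)$ convergent. We may assume that either $\zeta=1$ or $\eta=1$ all along it. Since $|f|\le1$, a subsequence of the solutions converges in $C^1_{\rm loc}(0,\infty)$. For $u\le1$,
\[
 |\hat af'(u)|\le C\zeta\Big(1+\int_u^1u'\hat p\,du'\Big).
\]
When $\zeta=1$, this follows from the equation and the bound on $f'(1)$. When $\eta=1$, it follows from $\hat af'=i\zeta\int_u^\infty u'\hat pf\,du'$.

On $(0,1)$, $\hat a$ is comparable with $(\delta+u)^{1-\alpha}$, and $u\hat p\le C(\delta+u)^{-\alpha}$. So both $|f'|$ and $\hat a|f'|^2/\zeta^2$ are bounded by the integrable function $Cu^{-|1-\alpha|}\ln^2(e/u)$. The limit thus has $f(0+)=1$, and it is the unique bounded solution of the limiting problem. This also proves existence for $\delta=0$.

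The contribution of $u>1$ to $W/\zeta^2$ converges as well. For $\zeta=1$ this follows from \eqref{flux}. For $\eta=1$ the integrand is $\hat a^{-1}|\int_u^\infty u'\hat pf\,du'|^2\le C\hat p$, and dominated convergence applies. Hence $W/\zeta^2$ converges to its value at the limiting parameters, which is positive and finite. At $\zeta=0$ that value is understood as $\int m^2/a\,du$.

The argument applies equally to sequences with $\delta\equiv0$. Consequently
\[
 W(\zeta,\delta,\eta)/W(\zeta,0,\eta)\to1,\qquad W(\zeta,0,\eta)=\eta^\alpha\,W(\zeta/\eta,0,1),
\]
where the second relation is a change of variable. In view of \eqref{compare} and \eqref{W}, it remains to identify $2c_0W(\zeta,0,1)$ with $\Psi(\zeta)$ and to evaluate $W(1,0,0)$.

\emph{Evaluation.} Consider the Hilbert space of functions with $\varphi(0)=0$ and squared norm $\int a|\varphi'|^2du$. By the Kac--Krein criterion \cite{KK}, the form $\int up|\varphi|^2du$ is compact on this space if $m(u)\int_0^udu'/a$ tends to zero at both endpoints. Here the product is $O(u+u^\alpha|\ln u|)$ at the origin and $O(1/u)$ at infinity. So the $\varphi_n$ of \eqref{SL} form an orthonormal basis. The eigenvalues are simple and $\varphi_1$ has constant sign, so $\beta_1\ne0$.

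The functional $\int up\,\varphi\,du=\int m\varphi'du$ is bounded, because $\int m^2/a\,du<\infty$. Functions with compact support in $(0,\infty)$ are dense, so we may test \eqref{ode} against $\varphi_n$. For $f-1=\sum f_n\varphi_n$ this gives $f_n=i\zeta(\beta_n+f_n/\lambda_n)$. Therefore
\[
 2c_0W(\zeta,0,1)=2c_0\sum_n|f_n|^2=\Psi(\zeta).
\]
For $\delta=\eta=0$ and $\zeta=1$ the solution is $f=2(-iu)^{\alpha/2}K_\alpha(2\sqrt{-iu})/\Gamma(\alpha)$. The small-argument expansion of $K_\alpha$ gives, for $\alpha=1$ as well,
\[
 |f|^2=1-\frac{\pi u^\alpha}{\alpha\Gamma^2(\alpha)\sin(\pi\alpha/2)}+o(u^\alpha).
\]
Then \eqref{flux} yields $2c_0W(1,0,0)=S_\alpha$.
\end{proof}

\subsubsection*{High frequencies}

To obtain densities we must also control the derivatives of $E_t$.

\begin{lemma}\label{L3}
For $q>0$ we have $1+\psi(q)\ge cq^{2/5}$. For $t\ge1$ and $0\le j\le4$,
\begin{equation}\label{DE}
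 |D^jE_t|\le C\min(\psi,1)\,e^{-ct-cq^{2/5}} .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $H=zA-iqv$, with $z$ complex and $|z-1|\le\frac1{10}$. These operators are accretive and $m$-sectorial, and they form a holomorphic family in $z$ \cite{Kato}.

Let $\|f\|=1$, let $\omega$ be real, and put $\varrho=\|(H+i\omega)f\|$. Taking real parts gives $\E(f)\le2\varrho$. Write $v=\sinh\vartheta$ and $\omega/q=\sinh\vartheta_0$. By \eqref{sup}, the probability measure $|f|^2P\,dv$ has density at most $C(1+\varrho)$ in $\vartheta$. For $\delta=c/(1+\varrho)\le1$, at least half of its mass therefore lies in $|\vartheta-\vartheta_0|\ge\delta$. On that set
\[
 |\omega-qv|\ge e^{-1}\delta\sqrt{q^2+\omega^2}.
\]
Let $\chi$ be the function $(\vartheta_0-\vartheta)/\delta$ clipped to $[-1,1]$, so that $|g\,d\chi/dv|\le C/\delta$. Pair $(H+i\omega)f$ with $\chi\bar f$ and take imaginary parts:
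\[
 c\delta\sqrt{q^2+\omega^2}\le\big\langle(\omega-qv)\chi|f|^2\big\rangle\le C\varrho+C\delta^{-1}\sqrt\varrho .
\]
This gives
\begin{equation}\label{res}
 1+\varrho\ge\Lambda(\omega):=c\,(q+|\omega|)^{2/5}.
\end{equation}
Taking $z=1$, $\omega=0$ and $f=h/\|h\|$ proves the first assertion.

By \eqref{res} and accretivity, $\|(H+s)f\|\ge\|f\|$ on and to the right of the curve $\Rea s=3-\frac12\Lambda(\operatorname{Im}s)$. This region is connected and meets the resolvent set, so it lies in that set. Move the contour in the inverse Laplace formula for $H^je^{-H}$ to the curve. Since $e^{-tH}$ is a contraction, we obtain
\begin{equation}\label{smooth}
 \|H^je^{-tH}\|\le C_j\,e^{-cq^{2/5}},\qquad t\ge1,\quad j\ge0 .
\end{equation}

The function $\phi(t,q,z)=(1,e^{-tH}1)$ depends only on $tq$ and $tz$. Hence $D^j\phi=(t\partial_t-z\partial_z)^j\phi$. The $t$-derivatives are bounded by \eqref{smooth}, and the $z$-derivatives by Cauchy's inequalities.

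When $\psi(q)\le1$ we gain a further factor $\psi$. Take $h=1+w$ at the complex wave number $q/z$, which lies in the disc of \eqref{disc}. Then $Hh=z\psi(q/z)$, and substituting $1=h-w$ gives
\[
 \phi-1=(w,e^{-tH}w)-(w,w)-z\psi(q/z)\int_0^t(1-w,e^{-t'H}1)\,dt' .
\]
By \eqref{disc}, both $\|w\|^2$ and $|\psi(q/z)|$ are $O(\psi(q))$. So $\phi-1$ and its $t$-derivatives are $O(t\psi)$.

The corresponding bounds for $e^{-t\psi}$ and $N_t$ follow from \eqref{disc}, \eqref{NE} and the first assertion of the lemma. Altogether,
\[
 |D^jE_t|\le Ct^8\min(\psi,1)\,e^{-cq^{2/5}},\qquad0\le j\le8 .
\]
Now interpolate with the bound on $|E_t|$ in \eqref{NE}. On a unit interval of $\ln q$, the suprema $m_j$ of $|D^jE_t|$ obey the Landau--Kolmogorov inequality $m_j\le C(m_0+m_0^{1-j/8}m_8^{j/8})$. On such an interval $\psi$ varies by a bounded factor. This gives \eqref{DE}.
\end{proof}

\subsubsection*{Probability density and geometric mean}

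By Lemma~\ref{L2} there is $q_1>0$ such that, for large $v_c$ and $q\le q_1$, $\psi(q)$ is comparable with $\min(q^\alpha,v_c^{2-\alpha}q^2)$. Combining this with Lemma~\ref{L3} and the monotonicity of $\psi$, we find
\begin{equation}\label{index}
 \psi(Kq)\ge cK^{\alpha'}\psi(q),\qquad q\le q_1,\quad K\ge1,\quad\alpha'=\min(\alpha,\tfrac25).
\end{equation}
Also $c\sqrt t\le\ell_t\le Ct^{1/\alpha}$ for large $t$.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Put $\Delta=\phi_t-e^{-t\psi}$, so that
\[
 \PP-\PP_Y=\frac1\pi\int_0^\infty\Delta\cos qx\,dq .
\]
By \eqref{NE}, \eqref{DE} and \eqref{index}, $\int_0^\infty|\Delta|\,dq\le C/(t\ell_t)$. This proves \eqref{local} for $|x|\le\ell_t$.

For $x>\ell_t$, the same two lemmas and \eqref{doub} give
\[
 |D^j\Delta|\le C\psi(1/x)\max(1,q^2x^2),\qquad j\le4 .
\]
Split the integral smoothly at $q\sim1/x$. The lower part is $O(\psi(1/x)/x)$. After four integrations by parts, the upper part is at most
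\[
 Cx^{-4}\int_{1/x}^\infty q^{-4}\,\psi(1/x)\,q^2x^2\,dq=C\psi(1/x)/x .
\]
This completes \eqref{local}. By \eqref{index}, $\psi(1/r)\le Ct^{-1}(\ell_t/r)^{\alpha'}$. Integrating \eqref{local} against $1$ and against $|\ln(|x|/\ell_t)|$ gives the next two assertions of Theorem~\ref{T1}.

For the relative errors, take any sequence $(t,v_c,x)$ in region \eqref{region} with $\min(t,v_c)\to\infty$. Put $\tau'=t\psi(1/r)\le1$. Pass to a subsequence along which $\tau'$, $x/r$ and $v_c/r$ converge, the last possibly to infinity. By Lemma~\ref{L2}, the functions $\psi(q/r)/\psi(1/r)$ and $\psi_c(q/r)/\psi(1/r)$ have a common limit $\Psi_\infty(q)$. It equals $q^2$, $\Psi(bq)/\Psi(b)$ or $|q|^\alpha$, according as $v_c/r$ tends to $0$, to $b\in(0,\infty)$ or to $\infty$. There are two cases.

If $\lim\tau'>0$, then Fourier inversion and \eqref{index} show that $r\PP_Y(x,t)$ converges to a value of the density of a Gaussian mixture. That value is positive.

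If $\tau'\to0$, then $\ell_t/r\to0$ by \eqref{doub}. So $|x|/r\to1$, and \eqref{region} excludes the limit $q^2$. Moreover,
\[
 \big[1-e^{-t\psi(q/r)}\big]/\tau'\to\Psi_\infty(q).
\]
The left side is a compound Poisson exponent whose jump measure is the law of $Y_t/r$ divided by $\tau'$. Convergence of exponents implies vague convergence of the jump measures away from the origin \cite[Theorem 8.7]{Sato}. Their densities are monotone, so they converge locally uniformly to the continuous L\'evy density of $\Psi_\infty$, which is positive.

In both cases $r\PP_Y(x,t)/\tau'$ has a finite positive limit. The same reasoning gives the same limit for the density with exponent $\psi_c$, namely $v_c^{-1}\Pi(x/v_c,t/v_c^\alpha)$. Since the sequence was arbitrary, $\PP_Y\ge c_M\,t\psi(1/r)/r$ in region \eqref{region} for large $t$ and $v_c$. Together with \eqref{local}, this proves \eqref{rel} and the first part of \eqref{cross}.

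The second case, with $x=yv_c$, gives the first relation in \eqref{cut}. Apply the same convergence of monotone jump densities to $\Psi(bq)/b^\alpha\to S_\alpha|q|^\alpha$ as $b\to\infty$. It gives, for $y\to0$,
\[
 \nu(y)\sim\pi^{-1}S_\alpha\Gamma(1+\alpha)\sin(\pi\alpha/2)\,|y|^{-1-\alpha},
\]
which is the constant in \eqref{cut}. The behaviour for $|y|\to\infty$ is read off from \eqref{Psi}.

Next, the identity $\ln|x|=\int_0^\infty(e^{-q}-\cos qx)\,dq/q$ yields
\[
 \mathbb E\ln|Y_t|-\ln\big[v_c\mathcal X(t/v_c^\alpha)\big]=\int_0^\infty\big(e^{-t\psi_c}-e^{-t\psi}\big)\frac{dq}q .
\]
After the substitution $q\to q/\ell_t$, this tends to zero by Lemma~\ref{L2}, \eqref{index} and dominated convergence. That is the second part of \eqref{cross}. Relations \eqref{stages} follow in the same way from the two asymptotics of $\Psi$ and from
\[
 \int_0^\infty\big(e^{-\zeta}-e^{-b\zeta^\beta}\big)\frac{d\zeta}\zeta=\frac{\ln b+(1-\beta)\gamma_E}{\beta}.
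\]

It remains to prove optimality. Fix $v_c$. As $q\to0$, we have $\mu\sim q^2\|\bb\|^2$ and $Z-1\sim q^2\|Uv\|^2$. By \eqref{mode},
\[
 t\,(\phi_{2t}-\phi_t^2)\big|_{q=q'/\sqrt t}\ \longrightarrow\ -q'^2\|Uv\|^2e^{-2q'^2\|\bb\|^2}\qquad(t\to\infty).
\]
By \eqref{NE} the left side is bounded by a multiple of $q'^2$. Average over a standard Gaussian $q'$. We find that the mean of $e^{-x^2/2t}$ under the law of $X_{2t}$ differs by at least $c/t$ from its mean under the law of the sum of two independent copies of $X_t$. Here $c$ may depend on $v_c$. This test function has total variation $2$. So if $d_t$ is the uniform distance between the distribution functions of $X_t$ and of any L\'evy process at time $t$, then $d_{2t}+2d_t\ge c/t$ for large $t$.
\end{proof}

\subsubsection*{Role of the kinetic coefficients}

\begin{proof}[Proof of Theorem \ref{T3}]
Only $a$ depends on $\kappa$, and it is proportional to $\kappa$. The monotonicity of $\DD$ is therefore visible in \eqref{SD}. For $\lambda_1$ use
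\[
 \lambda_1=\min_\varphi\frac{\int a\varphi'^2du}{\int up\,\varphi^2du},
\]
with the ground state of the larger profile as a trial function for the smaller one. The inequality is strict because $a\varphi_1'=\lambda_1\int_u^\infty u'p\,\varphi_1\,du'$ never vanishes.

Suppose that $\kappa=\kappa_0$ on $[1,2]$. Then $\DD\ge c/\kappa_0$. A trial function that varies only on $[1,2]$ gives $\lambda_1\le C\kappa_0$. These two constants depend on $\alpha$ alone, and $\kappa_0$ can be arbitrarily small.

Since $(1/p)'=(1+\alpha)(1+u^2)/(up)$ and $m'=-up$, integration by parts gives
\[
 (1+\alpha)\int_0^\infty\frac{m^2(1+u^2)}{u^2p}\,du=\int_0^\infty\frac{m^2}{u^2p}\,du+2\int_0^\infty u^2p\,du .
\]
This is \eqref{DI}. For $\alpha=1$ we have $c_0=1/\pi$ and $m=\frac12\int_1^\infty e^{-su^2}ds/s$. Hence
\[
 \int_0^\infty m^2e^{u^2}du=\frac{\sqrt\pi}8\int_1^\infty\!\!\int_1^\infty\frac{ds\,ds'}{ss'\sqrt{s+s'-1}}
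 =\sqrt\pi\int_1^\infty\frac{\ln\rho\,d\rho}{1+\rho^2}=G\sqrt\pi ,
\]
where $\rho^2=s+s'-1$. This gives $\DD_{\rm I}$, and \eqref{DI} gives $\DD_{\rm II}$.
\end{proof}

\subsubsection*{Arbitrary velocity processes}

\begin{proof}[Proof of Theorem \ref{T4}]
Set $\gamma=1$. Suppose first that $v$ is bounded, so that Lemma~\ref{L1} applies. Put
\[
 b=\min\{1/t,\psi(1/x)\},\qquad\rho=x/4t,\qquad x_\pm=x\pm\rho .
\]
Convolve the indicators of $[-x_\pm,x_\pm]$ with a fixed smooth even probability density $\Omega$ on $[-1,1]$, rescaled to width $\rho$. The two resulting functions enclose the indicator of $[-x,x]$. For each of them, the means under $X_t$ and $Y_t$ differ by
\[
 \frac2\pi\int_0^\infty\frac{\sin qx_\pm}q\,\widehat\Omega(\rho q)\,(N_t+E_t)\,dq .
\]
By \eqref{NE} and \eqref{doub}, $|D^jN_t|\le Cb\max(1,q^2x^2)$. Split the integral at $q\sim1/x$ as before, and integrate the upper part by parts three times. The contribution of $N_t$ is then $O(b)$. That of $E_t$ is at most
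\[
 C\min\{\psi(1/x),1\}\,e^{-ct}(x/\rho)^2\le Cb .
\]
Since the density of $Y_t$ decreases with $|x|$, the smoothing error is at most
\[
 \Pr\big(\big||Y_t|-x\big|\le2\rho\big)\le\frac4t\Pr(|Y_t|>x/4)\le\frac4t\min\{1,2t\psi(8/x)\}\le Cb .
\]
The middle step is the usual truncation inequality for characteristic functions. This proves \eqref{univ} for bounded $v$.

In general, clip $v$ to $[-n,n]$ and let $\psi_n$ be the corresponding exponent. The displacements converge almost surely as $n\to\infty$. If $\psi_n(q)\ge\varepsilon$, then \eqref{datko} forces the characteristic function below $\frac12$ at a time that depends only on $\varepsilon$. Since $\phi_t$ is continuous at $q=0$, it follows that $\limsup_n\psi_n(q)\to0$ as $q\to0$. By \eqref{doub}, the sequence $\psi_n(q)$ is then bounded for each $q$.

Suppose that $\psi_n(q)\to0$ along a subsequence for some $q\ne0$. Then \eqref{NE} gives $\phi_t(q)=1$ for all $t$. The continuous path $X_t$ would stay in $(2\pi/q)\mathbb Z$ and so vanish identically, contrary to the assumption on $v$.

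Thus \eqref{datko} provides an integrable majorant in \eqref{psi}, and $\psi_n\to\psi$. The limit is continuous at the origin, so it is a L\'evy exponent. Inequality \eqref{univ} passes to the limit at continuity points $x$, and holds for all $x$ by right continuity.
\end{proof}

\section{Conclusion}

The displacement generated by the Langevin equation \eqref{model} has been identified with a truncated L\'evy process, at the level of probability densities and with an error estimate independent of the cutoff velocity.

First, one L\'evy process, with exponent \eqref{psi}, describes all times $t\gg1$. Its density is accurate to a relative error $O(1/t)$ from the core through the cutoff region, and this order is optimal. For tail probabilities a bound of the same order holds for every symmetric reversible velocity process with a spectral gap.

Second, the L\'evy and Brownian stages are the two ends of the crossover law \eqref{cross}, whose time scale is $v_c^\alpha$. The jump density is a sum of exponentials fixed by problem \eqref{SL}, and the cutoff length is $v_c/\lambda_1$.

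Finally, the ratio $k/g^2$ fixes the L\'evy regime but not the truncation. The two mechanisms of \cite{L11} have different cutoff lengths and diffusion coefficients. Within the family \eqref{kg} the difference can be arbitrarily large.

The ballistic stage $t\lesssim1$ lies outside these estimates. Beyond region \eqref{region} only the absolute bound \eqref{local} is proved for the density, and no rate is claimed for the limit \eqref{cross}.

\end{document}
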